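\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Homotopy theory of strict $n$-fold groupoids and of cat$^n$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
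We determine the homotopy theory of strict $n$-fold groupoids, a map being a weak equivalence when it is one on classifying spaces. Under suitable side conditions, $n$-fold groupoids are known to represent homotopy $n$-types. We prove that, with no side condition and for every $n\ge 2$, they form a model category which is Quillen equivalent to simplicial sets. Thus strict double groupoids already present the homotopy theory of all spaces.

Thomason's method does not apply directly, because attaching a cell to an $n$-fold groupoid need not give a homotopy pushout. We compute the relevant pushouts by means of a partial resolution, in which the lower dimensional cells come from a free object and the top dimensional cells are pulled back. It resembles the partial resolution of a 2-crossed module due to Gohla and Faria Martins.

We also construct a good path space for Loday's cat$^n$-groups. This yields a model structure on cat$^n$-groups, for which Loday's theorem becomes a Quillen equivalence with pointed connected $(n+1)$-types. In particular, the mapping cone functor from crossed squares to 2-crossed modules is a Quillen equivalence.
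\end{abstract}
\maketitle

\section{Introduction and multisimplicial background / context}

Let $X=(X_p;\ p=(p_1,\dots,p_n))$ be an $n$-simplicial set. If we fix all indices except $p_i$ we obtain a simplicial set, called an $i$-row of $X$. One says that $X$ is a (strict) $n$-fold groupoid if all of its rows are nerves of groupoids. Equivalently, we have a set of $n$-cubes, which can be composed and inverted in $n$ directions, with all associativity, unit and interchange laws holding strictly. The classifying space of $X$ is the realisation of its diagonal $dX$, and a map $f$ is a weak equivalence if $df$ is one. We write $\Gpd_n$ for the category of $n$-fold groupoids.

For $n=1$ we obtain the homotopy 1-types. Strict globular groupoids, which are equivalent to crossed complexes \cite{BHS}, already miss the 3-type of $S^2$. Multiple groupoids do better. A group object in $\Gpd_n$ is called a cat$^n$-group, and it is the same thing as a crossed $n$-cube of groups \cite{ES}; for $n=1$ and $n=2$ these are the crossed modules and the crossed squares. By Loday's theorem \cite{L}, see also \cite{St,BCD,Po}, inverting the weak equivalences of cat$^n$-groups gives the homotopy category of pointed connected $(n+1)$-types. Combined with the van Kampen theorem of \cite{BL}, this has led to many explicit calculations; see \cite{Br,El}.

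Loday's theorem is often summarised by saying that strict $n$-fold groupoids model $n$-types. However, each result behind this phrase puts a condition on the groupoids. In \cite{L} one of the directions is a group. Cegarra, Heredia and Remedios \cite{CHR} obtain the 2-types from the double groupoids which satisfy a filling condition. Blanc and Paoli \cite{BP} obtain the $n$-types from the weakly globular $n$-fold groupoids. Moreover, these results concern homotopy categories, whereas crossed modules, 2-crossed modules and, more generally, simplicial groups with bounded Moore complex carry Quillen model structures \cite{CG}. Two problems therefore arise for $n\ge 2$, both of which, to our knowledge, have remained open:
\begin{enumerate}
\item What is the homotopy theory of all $n$-fold groupoids, and does it come from a model structure?
\item Do cat$^n$-groups have a model structure for which Loday's theorem is a Quillen equivalence?
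\end{enumerate}

More is known if cells are not required to be invertible. Thomason \cite{Th} made the category of small categories into a model category Quillen equivalent to the category $\sSet$ of simplicial sets. Fiore and Paoli \cite{FP} did the same for $n$-fold categories, and the case of strict globular $n$-categories is treated in the recent preprint \cite{O}. Model structures on double categories with other classes of weak equivalences appear in \cite{MSV}. Both for categories and for globular $n$-categories, most homotopy types are lost when all cells are made strictly invertible.

The main result of this paper (Theorem \ref{main}) says that for $n$-fold categories, with $n\ge 2$, nothing is lost. Let $d_!$ be the left adjoint of $d$, and let $c$ be the reflection of $n$-simplicial sets into $\Gpd_n$. We prove that $\Gpd_n$ has a cofibrantly generated model structure, with the weak equivalences defined above, such that
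$$F=c\,d_!\,\Sd^3\colon \sSet \rightleftarrows \Gpd_n\colon \Ex^3 d=R$$
is a Quillen equivalence. This solves the first problem.

In \cite{Th,FP}, the decisive point is that pushouts along the generating cofibrations are homotopy pushouts. This is false in $\Gpd_n$: if we join two copies of $K(\Z,n)$ by an interval we obtain their product, and not their wedge; see \ref{fail}. The reason is that an $n$-cube with degenerate boundary can be transported along any path, so that the top dimensional cells of $X$ spread over everything that is attached to $X$.

We deal with this by a construction resembling one of Gohla and Faria Martins \cite{GFM}. In order to compose homotopies of 2-crossed module maps, they do not take a full cofibrant replacement. Their partial resolution $Q^1$ makes only the bottom group free, and pulls back the rest of the structure. They construct maps in low dimension, and extend them uniquely by the universal property of cartesian morphisms. Similarly, given a map $f\colon A\to X$, where $A$ is the free $n$-fold groupoid on a subdivided horn, we factor it as
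$$A\longrightarrow Q(f)\longrightarrow X,$$
where $Q(f)$ has the lower dimensional cells of $A$, and its top dimensional cells are pulled back from $X$. The first map is a section of a bundle of Eilenberg--Mac Lane objects, and this bundle extends over the subdivided simplex. The second map is cartesian, and we use this to show that the remaining pushout can be calculated in $n$-simplicial sets.

The second problem has a shorter solution. A cat$^n$-group has one path space for each direction. These are not good path spaces in general, but their concatenation is. We deduce (Theorem \ref{catn}) that cat$^n$-groups form a model category, Quillen equivalent to pointed connected $(n+1)$-types. Its fibrations are the maps of crossed $n$-cubes which are surjective on every group except possibly the bottom one. We obtain an algebraic classification of maps into the classifying space of a cat$^n$-group, and a Quillen equivalence between crossed squares and 2-crossed modules.

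Several ingredients are borrowed. Transfer along an iterate of $\Ex$, and the use of a retracting neighbourhood of the horn, come from \cite{Th}, and the passage through $d_!$ follows \cite{FP}. For $n=2$, the construction $D$ of \ref{graphs} is a bisimplicial form of Dowker's construction \cite{Do,BS}, from which the mere existence of a double groupoid in each homotopy type follows quickly. Deletion of dominated vertices, and its behaviour under subdivision, are studied in \cite{BM}. Double groupoids are described as extensions by bundles of abelian groups in \cite{AN}. The path space argument in \ref{modelcat} is Quillen's \cite{Q}.

\section{Preliminaries on $n$-fold groupoids}

From now on we fix $n\ge 2$. For simplicial homotopy theory we refer to \cite{GJ}.

\subsection{Definition of $n$-fold groupoids and elementary properties}

Given simplicial sets $K_1,\dots,K_n$, their external product $K_1\boxtimes\dots\boxtimes K_n$ has $\prod_i (K_i)_{p_i}$ as its set of cells of degree $p$. The representable $n$-simplicial sets are $\Delta[p]=\Delta[p_1]\boxtimes\dots\boxtimes\Delta[p_n]$. A \emph{row horn} is an inclusion
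$$\Delta[p_1]\boxtimes\dots\boxtimes\Lambda^j[p_i]\boxtimes\dots\boxtimes\Delta[p_n]\longrightarrow\Delta[p],\qquad\textrm{where } p_i\ge 2 \textrm{ and } 0\le j\le p_i.$$
We identify a groupoid with its nerve. A groupoid is called chaotic if it has exactly one arrow from any object to any object.

\begin{Definition}[$n$-fold groupoid]
An $n$-fold groupoid is an $n$-simplicial set whose rows are groupoids; equivalently, one in which every row horn has a unique filler. A map $f$ of $n$-simplicial sets is a weak equivalence if $df$ is a weak equivalence of simplicial sets.
\end{Definition}

It follows that $\Gpd_n$ is a reflective, locally finitely presentable, subcategory of the category of $n$-simplicial sets, closed under limits, filtered colimits and disjoint unions. It is not closed under pushouts. We write $X\sqcup_A B$ for a pushout in $\Gpd_n$, and $X\cup_A B$ for a pushout of $n$-simplicial sets. If the latter is an $n$-fold groupoid then the two agree.

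Recall that $d$ preserves limits and colimits. Also, if for some $i$ a map is a weak equivalence on all $i$-rows, then it is a weak equivalence.

\subsection{Lower cells and cartesian maps}

Let $X|_i$ be the $(n-1)$-simplicial set obtained from $X$ by putting $p_i=0$.

\begin{Definition}[Lower cells and lower maps]
A cell of degree $p$ is a lower cell if $p_i=0$ for some $i$. A lower map from $T$ to $X$ is a family of maps $T|_i\to X|_i$, where $i=1,\dots,n$, any two of which agree in the degrees where both are defined. We let $MX$ be the $n$-simplicial set whose cells of degree $p$ are the lower maps from $\Delta[p]$ to $X$.
\end{Definition}

Since restrictions of presheaves preserve colimits, maps $T\to MX$ correspond to lower maps from $T$ to $X$, for every $T$. Therefore $M$ preserves limits, and there is a natural map $X\to MX$. This map is bijective on lower cells. Indeed, if $p_i=0$, every cell of $\Delta[p]|_j$ is a degeneracy, in direction $i$, of a cell which also belongs to $\Delta[p]|_i$. So a lower map defined on $\Delta[p]$ is determined by its value on the identity cell. In particular $M(MX)=MX$.

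\begin{Lemma}\label{restr}
The functor $X\mapsto X|_i$, from $\Gpd_n$ to $\Gpd_{n-1}$, preserves colimits. If $X$ is an $n$-fold groupoid then so is $MX$.
\end{Lemma}
\begin{Proof}
Let $S\subset\{1,\dots,n\}$ be non-empty. Restriction to the degrees with $p_i=0$ for all $i\in S$ has a right adjoint. It sends $Y$ to the $n$-simplicial set whose cells of degree $p$ are the families, indexed by $\prod_{i\in S}[p_i]$, of cells of $Y$ of degree $(p_j)_{j\notin S}$. The rows of this object are chaotic groupoids in the directions belonging to $S$, and powers of rows of $Y$ in the other directions. So the adjunction restricts to multiple groupoids, which proves the first assertion. Let $C_S$ be the monad of this adjunction. By the definition of lower maps, $MX$ is the limit of the $C_SX$, over the non-empty sets $S$. This proves the second assertion.
\end{Proof}

\begin{Definition}[Cartesian map]
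A map $Y\to X$ is cartesian if $Y\to MY\times_{MX}X$ is an isomorphism. In other words, given a map $T\to X$, each lift of it to a lower map from $T$ to $Y$ extends to a unique lift $T\to Y$.
\end{Definition}

The following is immediate from the pasting law for pullbacks.

\begin{Lemma}\label{cart}
Cartesian maps are closed under composition and base change. If $g$ and $g\circ f$ are cartesian then so is $f$. A cartesian map which is bijective on lower cells is an isomorphism.
\end{Lemma}

\subsection{The path spaces $\Pa_i(X)$ of an $n$-fold groupoid $X$. Collars}\label{paths}

Let $I$ be the chaotic groupoid on $\{0,1\}$, and let $I_i$ be the external product with $I$ in position $i$ and $\Delta[0]$ elsewhere. For $X$ in $\Gpd_n$, let $\Pa_i(X)=X^{I_i}$ be the exponential in $n$-simplicial sets. Its $i$-rows are the arrow groupoids of the $i$-rows of $X$, and its other rows are limits of rows of $X$. Hence $\Pa_i(X)$ is an $n$-fold groupoid. Consequently the functor $-\times I_i$ on $\Gpd_n$ has a right adjoint, and it preserves pushouts.

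\begin{Definition}[Collar]
A map $j\colon A\to U$ in $\Gpd_n$ is an $i$-collar if there exist $r\colon U\to A$, with $rj=\id$, and a homotopy $U\times I_i\to U$ from $\id$ to $jr$ which is stationary on $A$. A collar is a finite composite of $i$-collars, in which $i$ may vary. Its retraction is the composite of the chosen maps $r$.
\end{Definition}

\begin{Lemma}\label{collar}
A collar is a weak equivalence, and its retraction is cartesian. If $A\to U$ is a collar, and $A\to X$ is any map in $\Gpd_n$, then $X\to X\sqcup_AU$ is a collar, with the induced retraction.
\end{Lemma}
\begin{Proof}
It suffices to treat an $i$-collar. On each $i$-row, $r$ is an equivalence of groupoids, so $r$ and $j$ are weak equivalences. Suppose we are given $T\to A$, and a lift of it to a lower map from $T$ to $U$. Since $r$ is fully faithful on $i$-rows, the lift $T|_i\to U|_i$ extends to a unique lift $T\to U$. For $l\neq i$, this extension agrees with the given lift on $T|_l$, by the same uniqueness, applied to the $i$-rows with $p_l=0$. Thus $r$ is cartesian. Finally, since $-\times I_i$ preserves pushouts, the homotopy on $U$ and the stationary homotopy on $X$ define a homotopy on $X\sqcup_AU$.
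\end{Proof}

\subsection{The $n$-fold groupoid $D(V)$ of a graph $V$}\label{graphs}

\subsubsection{Definition of $D(V)$. Dominated vertices}

A graph is a set $V$ with a symmetric relation $\sim$. Subsets carry the induced relation. A poset is regarded as a graph by putting $x\sim y$ if $x\le y$ or $y\le x$.

\begin{Definition}
The cells of degree $p$ of $D(V)$ are the tuples $(a_1,\dots,a_n)$ of functions $a_i\colon[p_i]\to V$ such that
$$a_i(s)\sim a_j(t),\qquad\textrm{for all } i\ne j,\ s\in[p_i] \textrm{ and } t\in[p_j].$$
The simplicial operators act by precomposition.
\end{Definition}

If the $a_j$ with $j\neq i$ are fixed, then $a_i$ is an arbitrary function into the set of common neighbours of their values. So each row of $D(V)$ is a disjoint union of chaotic groupoids, and $D(V)$ is an $n$-fold groupoid. It is functorial for maps preserving $\sim$.

\begin{Example}
Let $n=2$, and let $V$ have four elements, with $x\sim y$ if $x\ne y$. Then $D(V)$ is a double groupoid with twelve objects. For fixed $a_1$, the possible $a_2$ form a contractible groupoid if $a_1$ is not surjective, and an empty one otherwise. Therefore $dD(V)$ is weakly equivalent to the simplicial set of non-surjective functions $[p_1]\to V$, and so to $S^2$.
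\end{Example}

\begin{Lemma}\label{cosk}
The map $D(V)\to MD(V)$ is an isomorphism.
\end{Lemma}
\begin{Proof}
A lower map from $\Delta[p]$ to $D(V)$ gives, on vertices, a function $\prod_i[p_i]\to V^n$. Edges are lower cells, since $n\ge 2$. So changing the $i$th argument changes only the $i$th coordinate of the value. The function therefore has the form $a_1\times\dots\times a_n$, and $(a_1,\dots,a_n)$ is a cell of $D(V)$. Cells of $D(V)$ are determined by their vertices, hence this is the unique cell inducing the given lower map.
\end{Proof}

We say that $v\in V$ is dominated by $u\neq v$ if $x\sim v$ implies $x\sim u$, for all $x\in V$.

\begin{Lemma}\label{dom}
If $v$ is dominated by $u$ then $D(V\setminus\{v\})\to D(V)$ is a collar.
\end{Lemma}
\begin{Proof}
Let $D_i\subset D(V)$ be the $n$-fold groupoid of the cells for which $a_1,\dots,a_i$ omit the value $v$. Thus $D_0=D(V)$ and $D_n=D(V\setminus\{v\})$. A cell of $D_{i-1}\times I_i$ consists of a cell $(a_1,\dots,a_n)$ of $D_{i-1}$ and a function $\epsilon\colon[p_i]\to\{0,1\}$. Replace $a_i(s)$ by $u$ whenever $a_i(s)=v$ and $\epsilon(s)=1$. By domination, the result is a cell of $D_{i-1}$. This defines a homotopy exhibiting $D_i\to D_{i-1}$ as an $i$-collar.
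\end{Proof}

\subsubsection{The free $n$-fold groupoid on a barycentric subdivision}

Let $P$ be the poset of non-empty faces of a simplicial complex, and let $N(P)$ be its nerve.

\begin{Lemma}\label{cone}
Let $S\subset P$ be non-empty, and let $P_S$ be the poset of elements comparable with every element of $S$. Then $N(P_S)$ is empty or contractible.
\end{Lemma}
\begin{Proof}
If each member of a non-empty family of sets is comparable with a set $t$, then so are the union and the intersection of the family. Suppose that $P_S\neq\emptyset$, and fix $s\in S$. If some elements of $P_S$ are contained in $s$, their union belongs to $P_S$, and it is comparable with all elements of $P_S$. Otherwise all elements of $P_S$ contain $s$, and their intersection is the least element of $P_S$. In both cases the order complex of $P_S$ is a cone.
\end{Proof}

\begin{Proposition}\label{free}
We have $c\,d_!N(P)=D(P)$, naturally with respect to inclusions of complexes. The unit $N(P)\to dD(P)$ is a weak equivalence.
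\end{Proposition}
\begin{Proof}
We have $d_!\Delta[k]=\Delta[k]\boxtimes\dots\boxtimes\Delta[k]$, and $N(P)$ is the colimit of its non-degenerate simplices $\sigma$, ordered by inclusion. Hence the cells of $d_!N(P)$ are the tuples of monotone maps $a_i\colon[p_i]\to P$ whose images together form a chain; note that each such tuple lies in a least simplex. Thus $d\,d_!N(P)$ is the union of the contractible subobjects $\sigma^n\subset N(P)^n$, and $\sigma^n\cap\tau^n=(\sigma\cap\tau)^n$. By the gluing lemma, $N(P)\to d\,d_!N(P)$ is a weak equivalence.

Let $T_j\subset D(P)$ consist of the cells for which $a_i$ is monotone for all $i>j$. We have
$$d_!N(P)=T_0\subset T_1\subset\dots\subset T_n=D(P).$$
On each $j$-row, $T_{j-1}\to T_j$ is a disjoint union of inclusions of $N(P_S)$ into the chaotic groupoid on $P_S$. Here $S$ is the set of values of the $a_i$ with $i\ne j$, which is non-empty since $n\ge 2$. By Lemma \ref{cone}, each of these inclusions is a weak equivalence, and it is the universal map from $N(P_S)$ to a groupoid. Therefore $T_{j-1}\to T_j$ is a weak equivalence, and any map from $T_{j-1}$ to an $n$-fold groupoid extends uniquely to $T_j$. Since $T_n$ is an $n$-fold groupoid, both assertions follow.
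\end{Proof}

\section{Homotopy theory of $n$-fold groupoids}

\subsection{Split extensions and the partial resolution $Q(f)$}

\subsubsection{Split extensions are homotopy invariant}

\begin{Definition}[Split extension]
A split extension of an $n$-simplicial set $A$ is a map $\pi\colon E\to A$, with a section $s$, such that $\pi$ is bijective on lower cells and has the unique right lifting property with respect to row horns. With the maps over and under $A$, these form a category $\Ext(A)$.
\end{Definition}

If $A$ is an $n$-fold groupoid, the lifting condition says exactly that $E$ is an $n$-fold groupoid. A map $u\colon A\to B$ induces a pullback functor $u^*\colon\Ext(B)\to\Ext(A)$.

An object $E$ of $\Ext(*)$ is given by a set $E_{(1,\dots,1)}$, with $n$ group structures satisfying the interchange laws. By the Eckmann--Hilton argument, $\Ext(*)$ is equivalent to the category of abelian groups. If $E$ corresponds to $G$, then $dE$ is a simplicial abelian group, of homotopy type $K(G,n)$.

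\begin{Lemma}\label{local}
The functor $\Ext(*)\to\Ext(\Delta[p])$, sending $E$ to $\Delta[p]\times E$, is an equivalence.
\end{Lemma}
\begin{Proof}
We remove one factor of $\Delta[p]$ at a time. By symmetry, it is enough to show that the projection $q\colon\Delta[m]\boxtimes T\to\Delta[0]\boxtimes T$ induces an equivalence $q^*$, for any $(n-1)$-simplicial set $T$. Let $v$ be the section of $q$ given by the vertex $0$. Since $v^*q^*\cong\id$, we need a natural isomorphism $E\cong q^*v^*E$.

For a cell $t$ of $T$, let $E_t$ be the part of the corresponding $1$-row of $E$ which lies over $t$. The map $E_t\to\Delta[m]$ is bijective on vertices, and it has unique lifts for horns of dimension at least two. By the inner horns, $E_t$ is the nerve of a category, with objects $0,\dots,m$. The section provides arrows $s_{ab}\colon a\to b$, for $a\le b$, closed under composition. By the outer horns, the endomorphisms of $0$ form a group $G_t$, and for $a\le b$ the equation
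$$g\circ s_{0a}=s_{0b}\circ\gamma$$
defines a bijection between the arrows $g\colon a\to b$ and the elements $\gamma\in G_t$. These bijections respect composition, and send $s_{ab}$ to the identity. They give an isomorphism $E_t\cong\Delta[m]\times N(G_t)$, over and under $\Delta[m]$, which is natural in $t$ and in $E$. This is the required isomorphism.
\end{Proof}

\begin{Proposition}\label{invar}
Let $u\colon A\to B$ be a weak equivalence. Then $u^*\colon\Ext(B)\to\Ext(A)$ is an equivalence of categories. For each $E$ in $\Ext(B)$, the map $u^*E\to E$ is a weak equivalence.
\end{Proposition}
\begin{Proof}
An $n$-simplicial set over $A$ is the same as a compatible family of objects over the cells $\Delta[p]\to A$. The conditions defining a split extension can be checked over each cell. By Lemma \ref{local}, $\Ext(A)$ is therefore equivalent, naturally in $A$, to the category of those functors from the category of cells of $A$ to $\Ext(*)$ which invert all arrows. The nerve of the category of cells is the homotopy colimit of the diagram of sets $A$, so it is naturally weakly equivalent to $dA$. Thus $\Ext(A)$ is the category of local systems of abelian groups on $dA$, and the first assertion follows.

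By Lemma \ref{local} again, the pullback of $dE\to dB$ along a simplex $\Delta[k]\to dB$ is the product of $\Delta[k]$ with a simplicial abelian group. So $dE\to dB$ is a Kan fibration, and the second assertion follows from the right properness of $\sSet$.
\end{Proof}

\subsubsection{Definition of $Q(f)$ and its universal property}

\begin{Definition}[Partial resolution]
Let $f\colon A\to X$ be a map of $n$-fold groupoids. We put
$$Q(f)=A\times_{MX}X.$$
\end{Definition}

A cell of $Q(f)$ is thus a cell $a$ of $A$, together with a cell of $X$ having the same lower faces as $f(a)$. By Lemma \ref{restr}, $Q(f)$ is an $n$-fold groupoid. With the first projection and the section $(\id,f)$, it is a split extension of $A$. We have $u^*Q(f)=Q(f\circ u)$.

\begin{Lemma}\label{Qcart}
If $A=D(V)$, for a graph $V$, then the projection $Q(f)\to X$ is cartesian.
\end{Lemma}
\begin{Proof}
It is a base change of $A\to MX$, which is cartesian because $MA=A$ (Lemma \ref{cosk}) and $M(MX)=MX$.
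\end{Proof}

\begin{Lemma}\label{Quniv}
Let $g\colon B\to T$ be a map in $\Gpd_n$, and let $(E,\pi,s)$ be a split extension of $B$. The maps $\phi\colon E\to T$ with $\phi s=g$ correspond bijectively to the morphisms $E\to Q(g)$ of $\Ext(B)$.
\end{Lemma}
\begin{Proof}
On lower cells we have $s\pi=\id$, hence $\phi=g\pi$. So $(\pi,\phi)$ takes values in $B\times_{MT}T$. The inverse correspondence is composition with the second projection.
\end{Proof}

\begin{Proposition}\label{extpush}
Let $u\colon A\to B$ be a weak equivalence in $\Gpd_n$, and let $E$ be a split extension of $B$. Then $E=u^*E\sqcup_AB$.
\end{Proposition}
\begin{Proof}
Fix $g\colon B\to T$ in $\Gpd_n$. By Lemma \ref{Quniv}, extensions of $g$ to $E$ are morphisms $E\to Q(g)$, and extensions of $gu$ to $u^*E$ are morphisms $u^*E\to u^*Q(g)$. These correspond bijectively, since $u^*$ is fully faithful.
\end{Proof}

\subsubsection{Attaching a cell does not always give a homotopy pushout}\label{fail}

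Recall that $F=c\,d_!\,\Sd^3$. Let $E$ be the object of $\Ext(*)$ corresponding to $\Z$, and let $X$ be the disjoint union of two copies of $E$. Attach $B=F\Delta[1]$ to $X$ along $F\partial\Delta[1]$, which consists of two points, with one end in each copy. By Proposition \ref{free}, $B$ is weakly contractible. So restriction to either end is an equivalence from $\Ext(B)$ to abelian groups.

By Lemma \ref{Quniv}, a map from the pushout to $T$ is a map $g\colon B\to T$, together with two morphisms $B\times E\to Q(g)$ in $\Ext(B)$. These two morphisms amount to one morphism $B\times E\times E\to Q(g)$. Hence the pushout is $B\times E\times E$, whose classifying space is $K(\Z,n)\times K(\Z,n)$. The homotopy pushout is $K(\Z,n)\vee K(\Z,n)$, which has a different cohomology ring.

We will now see that no such problem occurs when a simplex is attached along a horn.

\subsection{A collar around the subdivided horn}\label{horn}

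For a poset $P$, let $\ch(P)$ be the poset of its finite non-empty chains. Fix a horn $\Lambda^j[k]\subset\Delta[k]$, where $k\ge 1$. Let $H_1\subset H_1'$ be the posets of non-empty faces of the horn and of the simplex, and put
$$H_2=\ch(H_1),\qquad H_2'=\ch(H_1'),\qquad H_3=\ch(H_2),\qquad H_3'=\ch(H_2').$$
Then $\Sd^3\Lambda^j[k]=N(H_3)$ and $\Sd^3\Delta[k]=N(H_3')$. By Proposition \ref{free}, $F$ sends the horn inclusion to $D(H_3)\to D(H_3')$, and this map is a weak equivalence.

\begin{Lemma}\label{nbhd}
There is a set $W$, with $H_3\subset W\subset H_3'$, which contains all vertices of the graph $H_3'$ at distance at most two from $H_3$, and such that $D(H_3)\to D(W)$ is a collar.
\end{Lemma}
\begin{Proof}
Let $O=\{x\in H_2': x\cap H_1\neq\emptyset\}$ and $W=\ch(O)$. Every element of $H_2'$ which is comparable with an element of $H_2$ lies in $O$. So every chain $\sigma\in H_3'$ which meets $H_2$ lies in $W$. A chain at distance at most one from $H_3$ meets $H_2$, and so does every chain containing it. Since $W$ is closed under taking non-empty subchains, it contains all chains at distance at most two from $H_3$.

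By Lemma \ref{dom}, it remains to reduce $W$ to $H_3$ by successively deleting dominated vertices. Let $H_2\subsetneq O'\subset O$, let $w$ be a minimal element of $O'\setminus H_2$, and put $u=w\cap H_1\in H_2$. As $O$ is finite, it suffices to reduce $\ch(O')$ to $\ch(O'\setminus\{w\})$.

If $x\in O'$ contains $w$ then it contains $u$. If $x\in O'$ is properly contained in $w$ then $x\in H_2$, hence $x\subset u$. Therefore, if $\sigma\in\ch(O')$ and $w\in\sigma$, then $\sigma\cup\{u\}$ is a chain. We delete the chains through $w$ in two steps.
\begin{enumerate}
\item Delete the chains $\sigma$ with $w\in\sigma$ and $u\notin\sigma$, the longest first. When $\sigma$ is reached, $u$ belongs to each remaining chain which properly contains $\sigma$. Thus $\sigma$ is dominated by $\sigma\cup\{u\}$.
\item Delete the chains $\sigma$ with $w,u\in\sigma$, the shortest first. When $\sigma$ is reached, $w$ belongs to none of its remaining proper subchains. Thus $\sigma$ is dominated by $\sigma\setminus\{w\}$.
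\end{enumerate}
In each case the dominating vertex is still present.
\end{Proof}

\subsection{Attaching a subdivided simplex along a horn}\label{attach}

We keep the notation of \ref{horn}, and put
$$A=D(H_3)\ \subset\ U=D(W)\ \subset\ B=D(H_3').$$
Both inclusions are weak equivalences, since $A\to U$ and $A\to B$ are. Let $f\colon A\to X$ be any map of $n$-fold groupoids. We will calculate $X\sqcup_AB$.

\subsubsection{Reduction to the partial resolution}

Let $\hat A=Q(f)$. By Proposition \ref{invar}, there is a split extension $\hat B$ of $B$ whose restriction to $A$ is $\hat A$. Let $\hat U$ be its restriction to $U$. By Proposition \ref{extpush},
\begin{equation}\label{hats}
\hat U=\hat A\sqcup_AU\qquad\textrm{and}\qquad\hat B=\hat A\sqcup_AB.
\end{equation}
Put $Y=X\sqcup_AU=X\sqcup_{\hat A}\hat U$, and let $T=Y\cup_{\hat U}\hat B$. We have a diagram
\begin{equation}\label{big}
\begin{CD}
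A @>>> U @>>> B\\
@VVV @VVV @VVV\\
\hat A @>>> \hat U @>>> \hat B\\
@VVV @VVV @VVV\\
X @>>> Y @>>> T
\end{CD}
\end{equation}
The bottom right square is a pushout of $n$-simplicial sets, and the other three squares are pushouts in $\Gpd_n$.

\begin{Lemma}\label{XT}
The map $X\to T$ is a weak equivalence, and the map $\hat U\to Y$ is cartesian.
\end{Lemma}
\begin{Proof}
By Lemmas \ref{nbhd} and \ref{collar}, $X\to Y$ is a collar, hence a weak equivalence. By Proposition \ref{invar}, $\hat U\to\hat B$ is an injective weak equivalence, and therefore so is its pushout $Y\to T$.

By \eqref{hats}, $\hat A\to\hat U$ is also a collar. The retractions $\hat U\to\hat A$ and $Y\to X$ are cartesian, and both are induced by the retraction $U\to A$. So the composite $\hat U\to Y\to X$ equals the composite $\hat U\to\hat A\to X$, which is cartesian by Lemma \ref{Qcart}. Now apply Lemma \ref{cart}.
\end{Proof}

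\subsubsection{The $n$-simplicial set $T$ is an $n$-fold groupoid}

Consider the graph $\{0,1,2,3\}$, with $a\sim b$ if $|a-b|\le 1$. Put
$$Z=D(\{0,1,2,3\}),\qquad Z^-=D(\{0,1,2\}),\qquad Z^+=D(\{1,2,3\}).$$
Then $Z=Z^-\cup Z^+$. Indeed, suppose that, in a cell of $Z$, some $a_i$ takes the value $0$. The $a_j$ with $j\neq i$ then have values at most $1$, and so, since $n\ge 2$, the values of $a_i$ are at most $2$.

Send an element of $H_3'$ to the minimum of $3$ and its distance from $H_3$. This induces a map $B\to Z$, sending $A$ to the point $D(\{0\})$. Together with the constant map on $X$, it defines a map $Y\to Z$. The latter agrees on $\hat U$ with the composite $\hat B\to B\to Z$, by \eqref{hats}. Thus \eqref{big} is a diagram over $Z$. We denote the inverse images of $Z^\pm$ by a superscript $\pm$. Note that
\begin{equation}\label{pm}
T^\pm=Y^\pm\cup_{\hat U^\pm}\hat B^\pm,
\end{equation}
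and that $Y^\pm$ and $\hat B^\pm$ are $n$-fold groupoids, being pullbacks of such.

\begin{Lemma}\label{halves}
The maps $\hat U^-\to\hat B^-$ and $\hat U^+\to Y^+$ are isomorphisms.
\end{Lemma}
\begin{Proof}
By Lemma \ref{nbhd} we have $B^-\subset U$, which gives the first assertion.

The second map is cartesian, being a base change of $\hat U\to Y$. By Lemma \ref{cart}, we only need to check that it is bijective on lower cells. Fix $i$, and recall that $\hat U|_i=U|_i$. In a cell of $U|_i$, the function $a_i$ is a single element of $W$, which is not changed by the simplicial operators. So $U|_i$ is the disjoint union of the part $U'$ where $a_i\in H_3$ and the part $U''$ where $a_i\notin H_3$. We have $A|_i\subset U'$. By Lemma \ref{restr}, $Y|_i$ is the disjoint union of $X|_i\sqcup_{A|_i}U'$ and $U''$.

Both $X|_i$ and $U'$ are sent into the $(n-1)$-fold groupoid of the cells of $Z|_i$ with $a_i=0$. Hence so is their pushout. None of these cells belongs to $Z^+$. Therefore $Y^+|_i$ and $\hat U^+|_i$ are both the inverse image of $Z^+|_i$ in $U''$.
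\end{Proof}

By \eqref{pm} and Lemma \ref{halves}, we have $T^-\cong Y^-$ and $T^+\cong\hat B^+$. So both are $n$-fold groupoids. Consider now a row horn in $T$. Its image in $Z$ has a unique filler $z$, and $z$ belongs to $Z^\epsilon$ for some sign $\epsilon$. The horn therefore lies in $T^\epsilon$, where it has a unique filler. Any filler in $T$ lies over $z$, and so belongs to $T^\epsilon$. Thus $T$ is an $n$-fold groupoid.

It follows that all squares of \eqref{big} are pushouts in $\Gpd_n$, so that $T=X\sqcup_AB$. By Lemma \ref{XT}, we have established:

\begin{Proposition}\label{key}
Let $X$ be an $n$-fold groupoid, and let $F\Lambda^j[k]\to X$ be any map. Then
$$X\longrightarrow X\sqcup_{F\Lambda^j[k]}F\Delta[k]$$
is a weak equivalence.
\end{Proposition}

\subsection{The model structure on $n$-fold groupoids and its comparison with simplicial sets}

We recall Kan's transfer theorem \cite[Theorem 11.3.2]{Hi}. Let $F\dashv R$ be an adjunction from a cofibrantly generated model category to a locally presentable category. Suppose that $R$ sends to weak equivalences all transfinite composites of pushouts of maps $Fj$, where $j$ is a generating acyclic cofibration. Then the second category has a cofibrantly generated model structure, whose fibrations and weak equivalences are the maps sent to such by $R$.

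\begin{Theorem}[$n$-fold groupoids model all homotopy types]\label{main}
Let $n\ge 2$. The category $\Gpd_n$ has a cofibrantly generated, right proper, model structure, in which $f$ is a weak equivalence if $df$ is a weak equivalence, and $f$ is a fibration if $\Ex^3df$ is a Kan fibration. The adjunction
$$F=c\,d_!\,\Sd^3\colon \sSet \rightleftarrows \Gpd_n\colon \Ex^3 d=R$$
is a Quillen equivalence.
\end{Theorem}
\begin{Proof}
There is a natural weak equivalence $K\to\Ex K$, so $Rf$ is a weak equivalence exactly when $df$ is. Filtered colimits in $\Gpd_n$ are calculated in $n$-simplicial sets, so weak equivalences are closed under transfinite composition. By Proposition \ref{key}, the transfer theorem applies. Right properness follows from that of $\sSet$, since $R$ preserves pullbacks.

The functor $R$ preserves and reflects all weak equivalences. Hence it remains to prove that the unit $K\to RFK$ is a weak equivalence, for every simplicial set $K$. All simplicial sets are cofibrant, so the left Quillen functor $F$ preserves weak equivalences. We may therefore replace $K$ by a weakly equivalent ordered simplicial complex. Then $\Sd^3K=N(P)$, where $P$ is the face poset of a simplicial complex, and the unit is the composite
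$$K\longrightarrow\Ex^3\Sd^3K=\Ex^3N(P)\longrightarrow\Ex^3dD(P).$$
The first map is a weak equivalence, since $\Sd\dashv\Ex$ is a Quillen equivalence and $\Ex$ preserves weak equivalences. The second is a weak equivalence by Proposition \ref{free}.
\end{Proof}

By \ref{fail}, this model structure is not left proper, in contrast with Thomason's.

\begin{Corollary}
For $n\ge 2$, the classifying space functor induces an equivalence from the localisation of $\Gpd_n$ at the weak equivalences to the homotopy category of CW-complexes.
\end{Corollary}

\section{Homotopy theory of cat$^n$-groups}

Let $\Cat^n$ be the category of cat$^n$-groups, that is, of group objects in $\Gpd_n$. It is locally finitely presentable, and its limits and filtered colimits are calculated on underlying sets. Thus the diagonal $d$, seen as a functor from $\Cat^n$ to simplicial groups, has a left adjoint. We call a map $f$ of cat$^n$-groups a weak equivalence, or a fibration, if $df$ is a weak equivalence, or a Kan fibration. Since simplicial groups are Kan complexes, every cat$^n$-group is fibrant.

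\subsection{Identity components and fibrations}

For a cat$^n$-group $G$, put $\pi_0G=\pi_0(dG)$, and let $G^\circ$ be the kernel of the map from $G$ to the constant object $\pi_0G$. Let $G^{(i)}\subset G$ consist of the identity components of the $i$-rows. It is a normal $n$-simplicial subgroup.

\begin{Lemma}\label{product}
We have $G^\circ=G^{(1)}\cdots G^{(n)}$.
\end{Lemma}
\begin{Proof}
Call the product $J$. Clearly $J\subset G^\circ$. The group $G/G^{(i)}$ is constant in direction $i$, hence so is its quotient $G/J$. This holds for every $i$, so $G/J$ is constant. Therefore $G\to G/J$ factors through $\pi_0G$, and $G^\circ\subset J$.
\end{Proof}

The crossed $n$-cube of $G$ has one group $G^S$ for each $S\subset\{1,\dots,n\}$; see \cite{ES}. This group lies in the degree given by the characteristic function of $S$, and it is the intersection of the kernels of the source maps in the directions belonging to $S$.

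\begin{Lemma}\label{fib}
For a map $f\colon G\to H$ of cat$^n$-groups, the following are equivalent:
\begin{enumerate}
\item $f$ is a fibration;
\item $G^\circ\to H^\circ$ is surjective in every degree;
\item $G^S\to H^S$ is surjective for every non-empty $S$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
A map of simplicial groups is a Kan fibration if, and only if, it is surjective on identity components \cite[II.3]{Q}. Each $\Delta[p]$ is a retract of some $\Delta[(k,\dots,k)]$, so surjectivity can be checked on the diagonal. Thus the first two conditions are equivalent.

Each $G_p$ is naturally an iterated semidirect product of copies of the groups $G^S$, and all of them occur for $p=(1,\dots,1)$. So a map of cat$^n$-groups is surjective exactly when it is surjective on each $G^S$. Apply this to $G^\circ\to H^\circ$. We have $(G^\circ)^S=G^S$ for $S\neq\emptyset$. By Lemma \ref{product}, $(G^\circ)^\emptyset$ is generated by the targets of the elements of the groups $G^{\{i\}}$. The same holds for $H$, so the last two conditions are equivalent.
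\end{Proof}

\subsection{The path space $\Pa(G)$ of a cat$^n$-group $G$}

The path spaces $\Pa_i(G)$ of \ref{paths} are cat$^n$-groups. We concatenate them, identifying the end of each path with the start of the next:
$$\Pa(G)=\Pa_1(G)\times_G\Pa_2(G)\times_G\dots\times_G\Pa_n(G).$$
The constant paths and the two outer ends give a factorisation $G\to\Pa(G)\to G\times G$ of the diagonal map.

\begin{Proposition}\label{good}
The map $G\to\Pa(G)$ is a weak equivalence, and $\Pa(G)\to G\times G$ is a fibration.
\end{Proposition}
\begin{Proof}
On each $i$-row, evaluation at the start $\Pa_i(G)\to G$ is an equivalence of groupoids which is surjective on objects. This property is stable under base change. Deleting the factors of $\Pa(G)$ one at a time, from the right, we see that evaluation at the start $\Pa(G)\to G$ is a weak equivalence. Hence so is its section $G\to\Pa(G)$. In particular, $\Pa(G)^\circ$ consists of the paths which start in $G^\circ$.

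Two simplices of the same dimension in a groupoid are naturally isomorphic if, and only if, they lie in the same component. So the image of $\Pa_i(G)\to G\times G$ consists of the pairs $(x,y)$ with $x^{-1}y\in G^{(i)}$. By Lemma \ref{product}, the image of $\Pa(G)$ consists of the pairs with $x^{-1}y\in G^\circ$. Therefore $\Pa(G)^\circ\to G^\circ\times G^\circ$ is surjective, and Lemma \ref{fib} applies.
\end{Proof}

\begin{Definition}[Homotopy of cat$^n$-group maps]
Two maps $f,g\colon H\to G$ are homotopic if $(f,g)$ lifts to $\Pa(G)$. Explicitly, there are maps $f=f_0,f_1,\dots,f_n=g$ such that $f_{i-1}$ and $f_i$ are related by an internal natural isomorphism in direction $i$.
\end{Definition}

\subsection{The model structure on cat$^n$-groups. Loday's theorem as a Quillen equivalence}\label{modelcat}

Let $\sSet_0$ be the model category of reduced simplicial sets. The classifying complex functor $\overline W$, from simplicial groups to $\sSet_0$, is a right Quillen equivalence \cite[V.6]{GJ}. Put $\Cl G=\overline W dG$, a model for Loday's classifying space of $G$, and let $\Pi$ be the left adjoint of $\Cl$. Let $\sSet_0^{\le n+1}$ be the left Bousfield localisation of $\sSet_0$ at $S^{n+2}\to *$. Its fibrant objects are the reduced Kan complexes with $\pi_i=0$ for $i>n+1$.

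We use Loday's theorem in the following form \cite{L,St,BCD,Po}. For every cat$^n$-group $G$ we have $\pi_i(\Cl G)=0$ if $i>n+1$, and $\Cl$ induces an equivalence from the localisation of $\Cat^n$ at the weak equivalences to the homotopy category of pointed connected $(n+1)$-types.

\begin{Theorem}\label{catn}
The weak equivalences and fibrations of cat$^n$-groups are part of a cofibrantly generated model structure, in which every object is fibrant and $\Pa(G)$ is a good path space for $G$. The adjunction
$$\Pi\colon\sSet_0^{\le n+1}\rightleftarrows\Cat^n\colon\Cl$$
is a Quillen equivalence.
\end{Theorem}
\begin{Proof}
We transfer the model structure of simplicial groups along $d$. It suffices to prove that any map $j\colon G\to H$ with the left lifting property with respect to fibrations is a weak equivalence. Since $G$ is fibrant, there is $r\colon H\to G$ with $rj=\id$. By Proposition \ref{good}, the square
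$$\begin{CD}
G @>>> \Pa(H)\\
@VjVV @VVV\\
H @>(\id,\,jr)>> H\times H
\end{CD}$$
has a lift, the top map being $j$ followed by the inclusion of the constant paths. The two projections $\Pa(H)\to H$ are retractions of the same weak equivalence. So $d(jr)$ is the identity in the homotopy category of simplicial groups, and $dj$ is invertible there. Thus $j$ is a weak equivalence, and the model structure exists.

The functor $\Cl\colon\Cat^n\to\sSet_0$ is a composite of right Quillen functors, and all of its values are local objects. It therefore remains right Quillen after localisation \cite[Chapter 3]{Hi}. Its right derived functor is the equivalence of Loday's theorem.
\end{Proof}

Since $\Pi K$ is always cofibrant, and $G$ is always fibrant, we obtain:

\begin{Corollary}[Homotopy classification]
Let $K$ be a reduced simplicial set, and let $G$ be a cat$^n$-group. Homotopy of maps $\Pi K\to G$ is an equivalence relation. Its classes are in natural bijection with the pointed homotopy classes of maps $|K|\to|\Cl G|$.
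\end{Corollary}

\subsection{Crossed squares and 2-crossed modules}

Let $n=2$. The mapping cone of a crossed square $G$ is a 2-crossed module, with underlying complex
$$G^{\{1,2\}}\longrightarrow G^{\{1\}}\rtimes G^{\{2\}}\longrightarrow G^{\emptyset}.$$
By \cite{Co}, it is the Moore complex of the Artin--Mazur codiagonal of $G$, and by \cite{CR} this codiagonal is naturally weakly equivalent to $dG$. In the model structure of \cite{CG}, a map of 2-crossed modules is a weak equivalence if it is an isomorphism on homotopy groups, and it is a fibration if it is surjective on the two upper groups. The classifying space functor identifies the homotopy category with that of pointed connected 3-types.

\begin{Corollary}
The mapping cone functor, from crossed squares to 2-crossed modules, is the right adjoint of a Quillen equivalence.
\end{Corollary}
\begin{Proof}
It preserves limits and filtered colimits, and both categories are locally presentable, so it has a left adjoint. It preserves fibrations, by Lemma \ref{fib}. It commutes with classifying spaces up to natural weak equivalence. Hence it preserves weak equivalences, and the induced functor on homotopy categories is compatible with their two equivalences with pointed connected 3-types. This induced functor is therefore an equivalence.
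\end{Proof}

\end{document}
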